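\documentclass[aps,prx,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ps}[1]{\mathtt{#1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\smu}{s_{\boldsymbol{\mu}}}
\newcommand{\smax}{s_{\max}}
\newcommand{\tIC}{t_{\rm IC}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\parTitle}[1]{\medskip\noindent\textit{#1 ---}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}

\begin{document}

\title{The optimal $T$-count rate of informationally complete measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many $T$ gates a fixed Clifford+$T$ circuit needs to implement an informationally complete measurement on $n$ qubits.
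The answer is $n/\log_2(3/2)+O(\log n)\approx1.71n$.
The best previous bounds were about $1.415n$ from below and $2n$ from above.
The value $2n$ had been conjectured to be optimal, and we show that this fails for every $n\ge49$.
More generally, we prove that the largest number of linearly independent observables accessible with $t$ $T$ gates is within a factor of two of $\min\{4^n,2^n(3/2)^t\}$.
The optimal rate can be reached with only $n+O(\log n)$ ancillas.
It can also be reached with efficiently samplable circuits that estimate every Pauli observable with variance $O(2^{1.14n})$.
Finally, we exhibit a three-qubit ancilla state for which no maximally entangled stabilizer measurement is the most informative one.
\end{abstract}

\maketitle

An informationally complete (IC) measurement determines a quantum state from the statistics of one fixed apparatus~\cite{renes,scott}.
Such measurements underlie single-setting versions of shadow tomography~\cite{nguyen}, and they are what a quantum extreme learning machine must implement in order to learn arbitrary observables~\cite{qelm}.
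On fault-tolerant hardware, Clifford gates are comparatively cheap, while each $T$ gate consumes a magic state~\cite{bk}.
The number of $T$ gates is therefore a natural measure of the cost of an IC measurement.

Lo Monaco \textit{et al.}~\cite{source} initiated the study of this cost.
They showed that stabilizer resources give access to only $2^n$ of the $4^n$ independent observables of $n$ qubits.
They also proved that informational completeness requires at least $2n/\log_23\approx1.26n$ $T$ gates, built an IC circuit with $2n$, and conjectured from numerical evidence for $n\le4$ that $2n$ is the minimum.
A stronger lower bound, $(3-\log_23)n\approx1.415n$, was recently reported in Ref.~\cite{laif}, which lists the conjecture as open for $n\ge4$.
We know of no earlier IC circuit with fewer than $2n$ $T$ gates.

Here we close the gap up to a logarithmic term.
Throughout, we write
\begin{equation}
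    \gamma\equiv\frac1{\log_2(3/2)}=1.7095\ldots
\end{equation}
Our contributions are as follows:
\begin{enumerate}
    \item We prove that $\gamma n$ $T$ gates are necessary for informational completeness and that $\gamma n+O(\log n)$ are sufficient. This disproves the $2n$ conjecture.
    \item We determine the number of accessible observables up to a factor of two, for every $n$ and every number of $T$ gates.
    \item We show that the optimal rate is compatible with a nearly minimal number of ancillas. It is also compatible with a worst-case Pauli variance exponentially smaller than that of the known $2n$-gate circuit.
\end{enumerate}

Several ingredients have precedents.
The reduction to counting $\ps Z$-free Pauli strings is due to Ref.~\cite{source}, where the value $2^n(3/2)^t$ already appears for maximally entangled measurements with $t\le n$ $T$ gates.
The factor $(3/2)^t$ also appears in the operator-spreading bound of Ref.~\cite{jm}, for linearly independent rotation axes.
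Our lower bound counts the binary subcubes of a ternary cube.
Covers by such subcubes are studied in Refs.~\cite{kw,bj}, and Ref.~\cite{bj} likewise encodes the three symbols as vectors of $\mathbb F_2^2$.
Our constructions use Hadamard tests in which both registers are measured~\cite{fek}, and a translate-and-square argument familiar from linear covering codes~\cite{cohen}.

Section~\ref{sec:summary} states the results, and Sec.~\ref{sec:setting} fixes the notation.
Section~\ref{sec:lower} proves the lower bound, and Sec.~\ref{sec:upper} gives the matching construction.
Section~\ref{sec:random} uses random circuits to control the variance and the number of ancillas.
Section~\ref{sec:ent} concerns entanglement, and Sec.~\ref{sec:conclusions} lists open questions.

\section{Detailed summary of results}
\label{sec:summary}

Let $\smax(n,t)$ be the largest dimension of the operator span of an $n$-qubit POVM implemented with at most $t$ $T$ gates and any number of stabilizer ancillas.
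Let $\tIC(n)$ be the least $t$ with $\smax(n,t)=4^n$.
Both are governed by the parameter
\begin{equation}\label{eq:lambda}
    \lambda_t\equiv2^{-n}(3/2)^t .
\end{equation}
Theorems~\ref{thm:lower} and~\ref{thm:growth} give:

\begin{result}[Accessible observables]
For all $n\ge1$ and $t\ge0$,
\begin{equation}
    \frac{\lambda_t}{1+\lambda_t}\le\frac{\smax(n,t)}{4^n}\le\min\{1,\lambda_t\}.
\end{equation}
\end{result}

The two sides differ by a factor of at most two.
In particular, $\lceil\gamma n\rceil$ $T$ gates give access to half of all observables.
The missing fraction can then be squared repeatedly at small cost, which leads to Theorem~\ref{thm:main} and Corollary~\ref{cor:49}:

\begin{result}[Cost of informational completeness]
\begin{equation}\label{eq:main}
    \gamma n\le\tIC(n)\le\gamma n+\gamma\log_2n+O(\log\log n).
\end{equation}
Moreover, $\tIC(n)=2n$ for $n\le3$, and $\tIC(n)<2n$ for all $n\ge49$.
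\end{result}

Completeness alone does not bound the number of samples or of qubits that a protocol uses.
Theorems~\ref{thm:variance} and~\ref{thm:ancillas} treat these two resources, with two different families of circuits:

\begin{result}[Variance and ancillas]
With $\gamma n+O(\log n)$ $T$ gates, one fixed circuit can estimate every Pauli observable with variance at most $2^{2\gamma n/3}\mathrm{poly}(n)$.
With $2n+O(\log n)$ $T$ gates the bound improves to $2^n\mathrm{poly}(n)$, which is optimal up to the polynomial factor.
There are also IC circuits with $\gamma n+O(\log n)$ $T$ gates and $n+O(\log n)$ ancillas.
\end{result}

Ref.~\cite{source} made one further conjecture: that for any pure ancilla state, some maximally entangled stabilizer measurement maximizes the span.
Theorem~\ref{thm:ent} gives a small counterexample:

\begin{result}[Entanglement]
For three data qubits and a suitable pure state of three ancillas, every maximally entangled stabilizer measurement spans $31$ dimensions, while a less entangled one spans $32$.
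\end{result}

\section{Setting and notation}
\label{sec:setting}

\parTitle{Doped POVMs}
We use the model of Ref.~\cite{source}.
The $n$ data qubits are joined by $m$ ancillas in $\ket0$, a unitary $U$ is applied, and all qubits are read out in the computational basis.
There is no feed-forward and no classical randomness.
The resulting POVM $\bmu$ on the data has elements
\begin{equation}\label{eq:povm}
    \mu_b=(I\otimes\bra{0^m})\,U^\dagger\ket b\!\bra bU\,(I\otimes\ket{0^m}).
\end{equation}
It is \textit{$t$-doped} if $U$ consists of Clifford gates and at most $t$ gates $T=\mathrm{diag}(1,e^{i\pi/4})$.
Other stabilizer ancillas and readout bases can be absorbed into $U$.
We write $\spn\bmu$ for the complex span of the $\mu_b$, and $\smu$ for its dimension.
The POVM is IC when $\smu=4^n$.

\parTitle{Pauli strings}
Pauli strings modulo phases form the vector space $V_n\cong\mathbb F_2^{2n}$, which we write additively.
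The Hermitian operator of a string $a$ is $\sigma_a$, and $|a|$ is its number of non-identity letters.
The symplectic form $\langle a,a'\rangle$ is $0$ if $\sigma_a$ and $\sigma_{a'}$ commute, and $1$ otherwise.
A subspace on which the form vanishes is \textit{isotropic}, and has at most $2^n$ elements.
An example is $\calZ_n\equiv\{\ps I,\ps Z\}^n$.
The \textit{density} of a set $A\subseteq V_n$ is $|A|/4^n$.

Let $Q\equiv\{\ps I,\ps X,\ps Y\}$, so that $Q^t$ is the set of $\ps Z$-free strings.
The state $\ket T\equiv T\ket+$ satisfies
\begin{equation}\label{eq:Tstate}
    \bra T^{\otimes t}\sigma_g\ket T^{\otimes t}=
    \begin{cases}2^{-|g|/2},&g\in Q^t,\\0,&\text{otherwise}.\end{cases}
\end{equation}

\parTitle{Readable strings}
The set of strings \textit{read} by $\bmu$ is
\begin{equation}
    R(\bmu)\equiv\{a\in V_n:\ \sigma_a\in\spn\bmu\}.
\end{equation}
Thus $\smu\ge|R(\bmu)|$, and $\bmu$ is IC iff $R(\bmu)=V_n$.
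We say that $a$ is read with \textit{gain} $\eta>0$ if $\sum_by_b\mu_b=\eta\sigma_a$ for some signs $y_b=\pm1$.
Then $y_b/\eta$ is an unbiased estimator of $\Tr(\rho\sigma_a)$, with variance at most $\eta^{-2}$ for every state $\rho$.

\parTitle{Stabilizer measurements with magic ancillas}
Suppose that the data and an ancilla state $\ket\psi$ are measured in the joint eigenbasis of a maximal isotropic subspace $L\subset V_n\oplus V_m$.
Each $\sigma_a\otimes\sigma_g$ with $(a,g)\in L$ is a signed sum of the basis projectors, and these operators span the same space as the projectors.
Hence, as observed in Ref.~\cite{source},
\begin{equation}\label{eq:span}
    \spn\bmu=\spn\{\sigma_a:\,(a,g)\in L,\ \bra\psi\sigma_g\ket\psi\ne0\},
\end{equation}
and each such $a$ is read with gain $|\bra\psi\sigma_g\ket\psi|$.

We need two single-qubit measurements of this kind, both found in the examples of Ref.~\cite{source}.
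\begin{itemize}
    \item $\bnu_1$ is a Bell measurement on the input and $\ket T$. It uses one $T$ gate and reads $\ps I,\ps X,\ps Y$. After a Clifford gate on the input, it can instead read $\ps I,\ps Z,\ps X$ or $\ps I,\ps Z,\ps Y$.
    \item $\bnu_2$ has ancillas $\ket T^{\otimes2}$, and $L$ generated by $\ps{XYY}$, $\ps{YYX}$ and $\ps{ZXI}$. It uses two $T$ gates and reads all four strings with gain at least $1/2$.
\end{itemize}
Applying $\bnu_2$ to each qubit gives the known bound $\tIC(n)\le2n$.

\section{Limits to reconstruction with \texorpdfstring{$t$}{t}-doped POVMs}
\label{sec:lower}

The bound of Ref.~\cite{source} compares the $4^n$ strings to be read with the $3^t$ available $\ps Z$-free strings.
We also use the commutation relations of these strings.
The key observation is that any two letters of $Q$ form a coset of an isotropic subspace of $V_1$.

\begin{lemma}\label{lem:boxes}
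Let $L\subset V_n\oplus V_t$ be isotropic, and let
\begin{equation}
    A(L)\equiv\{a:\ (a,g)\in L\text{ for some }g\in Q^t\}.
\end{equation}
Then $|A(L)|\le2^n(3/2)^t$.
\end{lemma}
\begin{proof}
Call $B=B_1\times\dots\times B_t$ a \textit{box} if each $B_i$ is a two-element subset of $Q$.
There are $3^t$ boxes, and each $g\in Q^t$ belongs to exactly $2^t$ of them.

Fix a box $B$, and let $d_i$ be the sum of the two elements of $B_i$.
Then $B$ is a coset of the isotropic subspace $D_B=\{0,d_1\}\times\dots\times\{0,d_t\}$.
Define
\begin{equation}
\begin{aligned}
    A_B&\equiv\{a:\ (a,g)\in L\text{ for some }g\in B\},\\
    K_B&\equiv\{a:\ (a,d)\in L\text{ for some }d\in D_B\}.
\end{aligned}
\end{equation}
The set $K_B$ is a subspace, and it contains the difference of any two elements of $A_B$.
If $(a,d)$ and $(a',d')$ lie in $L$ with $d,d'\in D_B$, then $\langle a,a'\rangle=\langle d,d'\rangle=0$.
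So $K_B$ is isotropic, and $|A_B|\le|K_B|\le2^n$.

Every $a\in A(L)$ belongs to $A_B$ for at least $2^t$ boxes.
Therefore
\begin{equation}
    2^t|A(L)|\le\sum_B|A_B|\le3^t\,2^n.\qedhere
\end{equation}
\end{proof}

\begin{theorem}\label{thm:lower}
Every $t$-doped POVM on $n$ qubits has $\smu\le2^n(3/2)^t$, for any number of ancillas.
In particular, $\tIC(n)\ge\gamma n$.
\end{theorem}
\begin{proof}
We use the standard $T$ gadget~\cite{zlc,bg}.
Applying a CNOT from a qubit to a target in $\ket T$, and projecting the target onto $\ket0$, acts on that qubit as $T/\sqrt2$.
We may assume that $U$ has exactly $t$ $T$ gates, since the claimed bound increases with $t$.
Replacing each by a gadget gives a Clifford unitary $C$ on $n+m+t$ qubits such that
\begin{equation}
    \mu_b=2^t(I\otimes\bra\chi)\,C^\dagger\ket{b,0^t}\!\bra{b,0^t}C\,(I\otimes\ket\chi),
\end{equation}
where $\ket\chi=\ket{0^m}\ket T^{\otimes t}$.

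Let $S$ be the isotropic subspace obtained by conjugating $\calZ_{n+m+t}$ with $C^\dagger$.
For every $b$, the projector $C^\dagger\ket{b,0^t}\!\bra{b,0^t}C$ is a linear combination of the operators $\sigma_a\otimes\sigma_z\otimes\sigma_g$ with $(a,z,g)\in S$.
Such a term contributes to $\mu_b$ only if $z\in\calZ_m$ and $g\in Q^t$.
Set
\begin{equation}
    L\equiv\{(a,g):\ (a,z,g)\in S\text{ for some }z\in\calZ_m\}.
\end{equation}
This subspace is isotropic because $S$ and $\calZ_m$ are, and it does not depend on $b$.
All the $\mu_b$ thus lie in $\spn\{\sigma_a:a\in A(L)\}$, and Lemma~\ref{lem:boxes} gives the bound.
Informational completeness then requires $(3/2)^t\ge2^n$.
\end{proof}

For $t\le n$ the bound is attained by applying $\bnu_1$ to $t$ qubits and measuring $Z$ on the others.
The proof uses only that $\bra TZ\ket T=0$, so the bound also holds when the $T$ gates are replaced by $Z$ rotations through arbitrary angles.

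\section{Reconstruction with fewer than \texorpdfstring{$2n$ $T$}{2n T} gates}
\label{sec:upper}

We now enlarge the set of readable strings step by step.
The same circuit element serves both to grow a small set and to complete a large one.

\parTitle{Controlled translations}
Take a POVM $\bmu$ on the data and a string $h\in V_n$.
Prepare a control qubit in $\ket+$, and apply a controlled-$\sigma_h$ to the data.
This Clifford operation is the isometry
\begin{equation}
    J=\tfrac1{\sqrt2}\big(\ket0\otimes I+\ket1\otimes\sigma_h\big).
\end{equation}
Now measure the control with a POVM $\bnu$, and the data with $\bmu$.
The result is again a POVM of the form~\eqref{eq:povm}, with elements $J^\dagger(\nu_{b'}\otimes\mu_b)J$.
Its $T$-count is the sum of those of $\bnu$ and $\bmu$.

\begin{lemma}\label{lem:control}
Let $A\subseteq R(\bmu)$ and $h\in V_n$.
\begin{enumerate}
    \item[(i)] For either $c\in\mathbb F_2$, one more $T$ gate gives a POVM that reads
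    \begin{equation}\label{eq:grow}
        A\cup\{a+h:\ a\in A,\ \langle a,h\rangle=c\}.
    \end{equation}
    \item[(ii)] Two more $T$ gates and three more ancillas give a POVM that reads $A\cup(A+h)$. If $\bmu$ reads $a$ with gain $\eta$, this POVM reads $a$ and $a+h$ with gain at least $\eta/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $J^\dagger(\ket i\!\bra j\otimes\sigma_a)J=\frac12\sigma_h^i\sigma_a\sigma_h^j$.
If $\langle a,h\rangle=0$, this gives
\begin{equation}
    J^\dagger(I\otimes\sigma_a)J=\sigma_a,\quad
    J^\dagger(X\otimes\sigma_a)J=\pm\sigma_{a+h}.
\end{equation}
If $\langle a,h\rangle=1$, it gives
\begin{equation}
    J^\dagger(Z\otimes\sigma_a)J=\sigma_a,\quad
    J^\dagger(Y\otimes\sigma_a)J=\pm\sigma_{a+h}.
\end{equation}
For (i), use the version of $\bnu_1$ that reads $\ps I,\ps Z,\ps X$ if $c=0$, and the one that reads $\ps I,\ps Z,\ps Y$ if $c=1$.
For (ii), use $\bnu_2$.
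Multiplying the signs assigned to the two outcomes multiplies the gains.
\end{proof}

\begin{theorem}\label{thm:growth}
For all $n$ and $t$, there is a $t$-doped POVM for which $R(\bmu)$ has density at least $\lambda_t/(1+\lambda_t)$.
\end{theorem}
\begin{proof}
For $t=0$, the computational basis reads $\calZ_n$, which has density $2^{-n}=\lambda_0$.

Suppose that a $t$-doped POVM reads a set $A$ of density $\alpha\ge\lambda_t/(1+\lambda_t)$.
Consider a pair $a\in A$, $a'\notin A$.
Exactly one choice of $(h,c)$ adds $a'$ to the set~\eqref{eq:grow} as the translate of $a$, namely $h=a+a'$ and $c=\langle a,h\rangle$.
For fixed $h$, distinct strings have distinct translates.
The number of new strings, summed over all $2\cdot4^n$ choices of $(h,c)$, is therefore $|A|(4^n-|A|)$.
Some choice then gives a density of at least
\begin{equation}
    \alpha+\frac{\alpha(1-\alpha)}2\ge\frac{3\alpha}{2+\alpha}\ge\frac{\lambda_{t+1}}{1+\lambda_{t+1}}.
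\end{equation}
The first inequality follows from $(3-\alpha)(2+\alpha)\ge6$ on $[0,1]$.
The second holds because $3\alpha/(2+\alpha)$ is increasing and $\lambda_{t+1}=\frac32\lambda_t$.
Lemma~\ref{lem:control}(i) completes the induction.
\end{proof}

\parTitle{Reading the remaining strings}
When $\alpha$ is close to $1$, the step above is only guaranteed to roughly halve the missing fraction.
Full translations do much better.

\begin{lemma}\label{lem:square}
Suppose that the complement of $A\subseteq V_n$ has density $\epsilon$, and that $h\in V_n$ is uniformly random.
Then the complement of $A\cup(A+h)$ has expected density $\epsilon^2$.
\end{lemma}
\begin{proof}
A fixed $a\notin A$ is missed iff $a+h\notin A$, which has probability $\epsilon$.
\end{proof}

\begin{theorem}\label{thm:main}
If integers $t\ge0$ and $k\ge1$ satisfy $(1+\lambda_t)^{2^k}>4^n$, then
\begin{equation}\label{eq:recursion}
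    \tIC(n)\le t+\tIC(k)\le t+2k.
\end{equation}
Consequently $\tIC(n)\le\lceil\gamma n\rceil+2\lceil\log_2(2n+1)\rceil$ for all $n$, and Eq.~\eqref{eq:main} holds.
\end{theorem}
\begin{proof}
Take $\bmu$ from Theorem~\ref{thm:growth}.
The complement of $A=R(\bmu)$ has density at most $(1+\lambda_t)^{-1}$.
Apply Lemma~\ref{lem:square} $k$ times, each time choosing a string $h_j$ that does at least as well as the average.
With $W=\spn_{\mathbb F_2}\{h_1,\dots,h_k\}$, the complement of $A+W$ has density at most $(1+\lambda_t)^{-2^k}<4^{-n}$.
It is therefore empty.

Prepare $k$ controls in $\ket+$, and let the $j$-th one control $\sigma_{h_j}$ on the data.
This is the isometry
\begin{equation}
    J=2^{-k/2}\sum_{x\in\{0,1\}^k}\ket x\otimes\sigma_{h_k}^{x_k}\cdots\sigma_{h_1}^{x_1}.
\end{equation}
Measure the data with $\bmu$, and the controls with an IC POVM of cost $\tIC(k)$.
The span of the latter contains every $\ket{0^k}\!\bra x$.
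The overall span thus contains $J^\dagger(\ket{0^k}\!\bra x\otimes\sigma_a)J$ for all $x$ and all $a\in A$.
This operator is a nonzero multiple of $\sigma_{a+\sum_jx_jh_j}$.
Since $A+W=V_n$, the POVM is IC, which proves Eq.~\eqref{eq:recursion}.

For $t=\lceil\gamma n\rceil$ we have $\lambda_t\ge1$, so $k=\lceil\log_2(2n+1)\rceil$ is admissible.
This gives the explicit bound.
Applying that bound to $\tIC(k)$ in Eq.~\eqref{eq:recursion} gives the upper bound in Eq.~\eqref{eq:main}.
The lower bound is Theorem~\ref{thm:lower}.
\end{proof}

\begin{corollary}\label{cor:49}
We have $\tIC(n)=2n$ for $n\le3$, and $\tIC(n)\le2n-1$ for all $n\ge49$.
\end{corollary}
\begin{proof}
For $n\le3$ we have $\lceil\gamma n\rceil=2n$.
For $n=49$, take $t=83$ and $k=7$.
Since $3^{12}/2^{19}=531441/524288>1.0136$,
\begin{equation}
    \lambda_{83}=\frac23\Big(\frac{3^{12}}{2^{19}}\Big)^7>\frac23(1+7\cdot0.0136)>0.73.
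\end{equation}
Also $1.73^9>2^7$, so $(1+\lambda_{83})^{128}>2^{7\cdot14}=4^{49}$.
Hence $\tIC(49)\le83+14=97$.
For larger $n$, measure each additional qubit with $\bnu_2$.
\end{proof}

The cases $n\le3$ agree with the exhaustive search reported in Ref.~\cite{source}.

\section{Reconstruction with random circuits}
\label{sec:random}

The strings $h$ above were chosen by inspecting exponentially large sets.
We now replace these choices by random ones, which also lets us bound other resources.

We use a standard consequence of Witt's theorem.
A uniformly random Clifford unitary on $r$ qubits maps a fixed nonzero string to a uniformly random nonzero string.
It maps an ordered pair of distinct nonzero strings to a uniformly random such pair with the same symplectic product.
With $D=4^r$, there are $(D-1)(D/2-2)$ commuting pairs and $(D-1)D/2$ anticommuting ones.

\parTitle{Variance}
Consider the following random measurement, with $r\ge n\ge2$ and $k=\lceil\log_2(2n)\rceil$.
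\begin{enumerate}
    \item Prepare $\ket T^{\otimes r}$ and apply a uniformly random Clifford unitary $C$ to it.
    \item Pair the first $n$ of these qubits with the data qubits, and measure each pair in the Bell basis. Measure $Z$ on the other $r-n$.
    \item Extend this POVM $k$ times by Lemma~\ref{lem:control}(ii), with independent uniform strings $h_1,\dots,h_k$.
\end{enumerate}
The circuit has $r+2k$ $T$ gates and can be sampled in time polynomial in $r$~\cite{ks}.
It is sampled once and then kept fixed, so the measurement has a single setting.

\begin{theorem}\label{thm:variance}
Suppose that an integer $1\le w\le r$ satisfies
\begin{equation}\label{eq:rw}
    \binom rw2^w\ge4n^2\,2^{r+n}.
\end{equation}
With probability at least $1-(k+1)/n$, the measurement above is IC and every Pauli observable has an unbiased estimator with variance at most $16n^22^w$ in every state.
\end{theorem}
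\begin{proof}
Write $Cg$ for the string of $C\sigma_gC^\dagger$, and let $G$ be the set of $\ps Z$-free strings of weight $w$.
For $a\ne0$, let $N_a$ be the number of $g\in G$ with $Cg\in\{a\}\times\calZ_{r-n}$.
If $N_a>0$, then steps 1 and 2 read $a$ with gain $2^{-w/2}$, by Eqs.~\eqref{eq:Tstate} and~\eqref{eq:span}.

Put $K=2^{r-n}$ and $D=4^r$.
By Eq.~\eqref{eq:rw},
\begin{equation}
    \Lambda\equiv\E N_a=\frac{|G|K}{D-1}\ge4n^2.
\end{equation}
The strings in $\{a\}\times\calZ_{r-n}$ commute, so only commuting pairs in $G$ contribute to $N_a(N_a-1)$.
The $D\times D$ Hadamard matrix $(-1)^{\langle g,g'\rangle}$ has operator norm $2^r$.
The number of ordered commuting pairs in $G$ is therefore
\begin{equation}
    \sum_{g,g'\in G}\frac{1+(-1)^{\langle g,g'\rangle}}2\le\frac{|G|(|G|+2^r)}2.
\end{equation}
Using $(K-1)/(D-4)\le K/(D-1)$ and $2^rK\le D-1$, we obtain
\begin{equation}
\begin{aligned}
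    \E[N_a(N_a-1)]&\le\frac{|G|(|G|+2^r)K(K-1)}{(D-1)(D-4)}\\
    &\le\Lambda^2+\Lambda.
\end{aligned}
\end{equation}
So $N_a$ has variance at most $2\Lambda$.
Chebyshev's inequality gives $\Pr[N_a=0]\le2/\Lambda\le1/(2n^2)$.

Let $A_0=\{0\}\cup\{a\ne0:N_a>0\}$ and $A_j=A_{j-1}\cup(A_{j-1}+h_j)$.
Let $\epsilon_j$ be the density of the complement of $A_j$, and put $\theta_j=2^{-2^j}/n$.
Markov's inequality gives $\Pr[\epsilon_0>\theta_0]\le1/n$.
Together with Lemma~\ref{lem:square}, it also gives
\begin{equation}
    \Pr[\epsilon_{j+1}>\theta_{j+1}\mid\epsilon_j\le\theta_j]\le\frac{\theta_j^2}{\theta_{j+1}}=\frac1n.
\end{equation}
With probability at least $1-(k+1)/n$ we thus have $\epsilon_k\le\theta_k<4^{-n}$, and so $A_k=V_n$.
By Lemma~\ref{lem:control}(ii), every string is then read with gain at least $2^{-w/2-k}$.
The variance bound follows from $2^k\le4n$.
\end{proof}

Fix $\delta\in[1/2,2/3]$, set $w=\lfloor\delta r\rfloor$, and let $H$ be the binary entropy.
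Since $\binom rw\ge2^{rH(\delta)-O(\log r)}$, Eq.~\eqref{eq:rw} holds for some $r=\tau n+O(\log n)$, where
\begin{equation}\label{eq:tradeoff}
    \tau=\frac1{H(\delta)+\delta-1}.
\end{equation}
Thus $\tau n+O(\log n)$ $T$ gates give variance at most $2^{\delta\tau n}\mathrm{poly}(n)$.
At $\delta=2/3$ we get the optimal rate $\tau=\gamma$, with $\delta\tau=2\gamma/3<1.14$.
At $\delta=1/2$ we get $\tau=2$ and $\delta\tau=1$.

For comparison, the $2n$-gate circuit of Ref.~\cite{source} is a tensor power of a four-outcome qubit POVM.
Its unbiased estimators are unique, and the frame operator in Appendix~B of that work has spectrum proportional to $(1,\frac12,\frac14,\frac14)$.
Its worst-case Pauli variance in the maximally mixed state is therefore $4^n$.

The exponent at $\delta=1/2$ is the best possible, by a standard frame argument~\cite{scott}.
For any POVM, put $f(a)=2^{-n}\sum_b[\Tr(\mu_b\sigma_a)]^2/\Tr\mu_b$.
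By Cauchy--Schwarz, an unbiased estimator of $\sigma_a$ with $a\ne0$ has variance at least $1/f(a)$ in the maximally mixed state.
Now $f(0)=1$ and $\sum_af(a)=\sum_b\Tr(\mu_b^2)/\Tr\mu_b\le2^n$.
Some Pauli observable therefore has variance at least $2^n+1$.

\parTitle{Ancillas}
An IC POVM needs at least $4^n$ outcomes, and hence $m\ge n$.
This bound and the $T$-count bound can be approached simultaneously.

\begin{theorem}\label{thm:ancillas}
There are IC $t$-doped POVMs with $t=\gamma n+O(\log n)$ and $m=n+O(\log n)$.
\end{theorem}
\begin{proof}
For large $n$, Lemma~\ref{lem:paths} in Appendix~\ref{app:paths} gives a POVM with $m=n$ and $t\le\gamma n$ that reads a set of density at least $\alpha_0$, where $\alpha_0>0$ is an absolute constant.
Choose $k=\log_2n+O(1)$ such that $(1-\alpha_0)^{2^k}<4^{-n}$.
By Lemmas~\ref{lem:square} and~\ref{lem:control}(ii), another $2k$ $T$ gates and $3k$ ancillas make the POVM IC.
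\end{proof}

\section{Entanglement and accessible observables}
\label{sec:ent}

Consider Eq.~\eqref{eq:span} with $m=n$ and a fixed pure state $\ket\psi$.
The measurement basis is maximally entangled iff $L$ has no nonzero element supported on one register alone.
In that case $L$ is the graph of a bijection, and $\smu$ is the number of nonzero Pauli coefficients of $\ket\psi\!\bra\psi$.
Conjecture~1 of Ref.~\cite{source} asserts that no other $L$ does better.

This question is closely tied to the stabilizer entropy of order zero, which counts those coefficients.
Haug and Piroli~\cite{hp} found a four-qubit state for which that entropy increases when one qubit is measured.
The example below uses the same mechanism on three qubits and can be checked by hand.

\begin{theorem}\label{thm:ent}
For $n=m=3$, there is a pure state $\ket\psi$ such that all maximally entangled stabilizer measurements have $\smu=31$, while another stabilizer measurement has $\smu=32$.
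\end{theorem}
\begin{proof}
Let $N=(X+Y+Z)/\sqrt3$, and choose a unitary $u$ with $uZu^\dagger=N$.
Set $\ket\phi=(\ket{001}+\ket{110})/\sqrt2$ and $\ket\psi=(I\otimes u\otimes u)\ket\phi$.
Writing tensor products by juxtaposition,
\begin{equation}
\begin{aligned}
    8\ket\phi\!\bra\phi={}&III-IZZ+Z(ZI-IZ)\\
    &+X(XX+YY)+Y(XY-YX).
\end{aligned}
\end{equation}
Let $(P_1,P_2,P_3)=(X,Y,Z)$.
The rotation invariance of the scalar product and the covariance of the vector product give
\begin{equation}
\begin{aligned}
    8\ket\psi\!\bra\psi={}&III-INN+Z(NI-IN)\\
    &+\sum_{j,k}\big(\delta_{jk}-\tfrac13\big)XP_jP_k\\
    &+\tfrac1{\sqrt3}\sum_{i,j,k}\varepsilon_{ijk}\,YP_jP_k .
\end{aligned}
\end{equation}
There are $1+9+6+9+6=31$ nonzero coefficients.

Now measure $Z$ on the first data qubit and on the first ancilla, and measure the other two data--ancilla pairs in the Bell basis.
The first line of the expansion shows that, for every $a\in V_2$, either $(\ps I,a)$ or $(\ps Z,a)$ has a nonzero coefficient.
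By Eq.~\eqref{eq:span}, the span is that of the $32$ strings in $\{\ps I,\ps Z\}\times V_2$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The number of observables accessible to a fixed Clifford+$T$ circuit can grow by a factor of $3/2$ per $T$ gate until it nears saturation, and it never exceeds $2^n(3/2)^t$.
The cost of informational completeness is therefore $1/\log_2(3/2)$ $T$ gates per qubit asymptotically.
Two $T$ gates per qubit, the value previously conjectured, already suffice to reach the optimal exponent for the variance of Pauli estimation.

Several questions remain open:
\begin{itemize}
    \item \textit{Lower-order terms.} We do not know whether the logarithmic term in Eq.~\eqref{eq:main} is needed. The least $n$ with $\tIC(n)<2n$ lies between $4$ and $49$.
    \item \textit{Magic versus samples.} Equation~\eqref{eq:tradeoff} is an achievability result. We have not shown that the variance must exceed $2^{n+o(n)}$ at rates below two $T$ gates per qubit.
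    \item \textit{Minimal measurements.} Theorem~\ref{thm:ancillas} leaves open the cost when $m=n$ exactly.
    \item \textit{Post-processing.} The circuits of Theorem~\ref{thm:variance} are easy to sample, but finding the estimator for a given string is a decoding problem. Structured circuits with efficient decoders would be of practical interest.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{renes} J.~M. Renes, R. Blume-Kohout, A.~J. Scott, and C.~M. Caves, \textit{Symmetric informationally complete quantum measurements}, J. Math. Phys. \textbf{45}, 2171 (2004).
\bibitem{scott} A.~J. Scott, \textit{Tight informationally complete quantum measurements}, J. Phys. A \textbf{39}, 13507 (2006).
\bibitem{nguyen} H.~C. Nguyen, J.~L. B\"onsel, J. Steinberg, and O. G\"uhne, \textit{Optimizing shadow tomography with generalized measurements}, Phys. Rev. Lett. \textbf{129}, 220502 (2022).
\bibitem{qelm} L. Innocenti, S. Lorenzo, I. Palmisano, A. Ferraro, M. Paternostro, and G.~M. Palma, \textit{Potential and limitations of quantum extreme learning machines}, Commun. Phys. \textbf{6}, 118 (2023).
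\bibitem{bk} S. Bravyi and A. Kitaev, \textit{Universal quantum computation with ideal Clifford gates and noisy ancillas}, Phys. Rev. A \textbf{71}, 022316 (2005).
\bibitem{source} G. Lo Monaco, S. Lorenzo, A. Ferraro, M. Paternostro, G.~M. Palma, and L. Innocenti, \textit{The non-stabilizerness cost of quantum state estimation}, arXiv:2510.00157 (2025).
\bibitem{laif} S. Senge, \textit{LAIF: Autoresearch for the rest of us. A framework for open computational problems, with its results of October and November 2026}, arXiv:2612.01141 (2026), Sec.~10.30.34.
\bibitem{jm} T. Jackson and A. Milekhin, \textit{Pauli instability in arbitrary states: detecting magic in physical correlators}, arXiv:2609.40032 (2026).
\bibitem{kw} P. Kuang and Y. Wang, \textit{Covering the ternary cube by binary subcubes}, arXiv:2608.13252 (2026).
\bibitem{bj} D. Barnes and S. Jaffe, \textit{Cubes in the torus}, arXiv:2608.16883 (2026).
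\bibitem{fek} P.~K. Faehrmann, J. Eisert, and R. Kueng, \textit{In the shadow of the Hadamard test: Using the garbage state for good and further modifications}, arXiv:2505.15913 (2025).
\bibitem{cohen} G.~D. Cohen, \textit{A nonconstructive upper bound on covering radius}, IEEE Trans. Inf. Theory \textbf{29}, 352 (1983).
\bibitem{zlc} X. Zhou, D.~W. Leung, and I.~L. Chuang, \textit{Methodology for quantum logic gate construction}, Phys. Rev. A \textbf{62}, 052316 (2000).
\bibitem{bg} S. Bravyi and D. Gosset, \textit{Improved classical simulation of quantum circuits dominated by Clifford gates}, Phys. Rev. Lett. \textbf{116}, 250501 (2016).
\bibitem{ks} R. Koenig and J.~A. Smolin, \textit{How to efficiently select an arbitrary Clifford group element}, J. Math. Phys. \textbf{55}, 122202 (2014).
\bibitem{hp} T. Haug and L. Piroli, \textit{Stabilizer entropies and nonstabilizerness monotones}, Quantum \textbf{7}, 1092 (2023).
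\end{thebibliography}

\appendix

\section{Random doped circuits with \texorpdfstring{$n$}{n} ancillas}
\label{app:paths}

\begin{lemma}\label{lem:paths}
There is a constant $\alpha_0>0$ such that, for all large $n$, some $t$-doped POVM with $m=n$ and $t\le\gamma n$ has $|R(\bmu)|\ge\alpha_04^n$.
\end{lemma}
\begin{proof}
Let $U=C_0TC_1\cdots TC_t$ act on $2n$ qubits, where the $C_j$ are independent uniformly random Clifford unitaries and each $T$ acts on the first qubit.
Put $D=16^n$, and let $\zeta$ be the string with $\ps Z$ on the first qubit only.
All estimates below are uniform in $t\le2n$.
For $z\in\calZ_{2n}$, the operator
\begin{equation}
    M_z=(I\otimes\bra{0^n})\,U^\dagger\sigma_zU\,(I\otimes\ket{0^n})
\end{equation}
belongs to $\spn\bmu$.

\parTitle{Paths}
Expand $U^\dagger\sigma_zU$ gate by gate, for $z\ne0$.
A Clifford unitary maps a string to a single string.
A $T$ gate fixes $x$ if $\langle x,\zeta\rangle=0$, and otherwise splits it into $x$ and $x+\zeta$ with nonzero coefficients.
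A sequence of branch choices defines a \textit{path} with \textit{start} $z$.
No path visits the zero string.
A path \textit{succeeds}, with \textit{label} $a$, if it ends in $\{a\}\times\calZ_n$.
Only successful paths contribute to $M_z$.
If exactly one path from $z$ succeeds, its label therefore lies in $R(\bmu)$.

Let $N_1$ be the number of successful paths.
Let $N_2$ be the number of ordered pairs of distinct successful paths with a common start or a common label.
Discarding the first member of every such pair leaves paths whose labels are distinct and readable.
Hence
\begin{equation}\label{eq:N1N2}
    |R(\bmu)|\ge N_1-N_2.
\end{equation}

\parTitle{First moment}
After a random Clifford unitary and a $T$ gate, a path has on average
$\beta=1+\frac{D/2}{D-1}=\frac32+O(1/D)$ continuations.
Thus
\begin{equation}
    \E N_1=(4^n-1)\,\beta^t\,\frac{8^n-1}{D-1}=(1+o(1))\,4^n\lambda_t.
\end{equation}

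\parTitle{Pairs of paths}
Fix two starts, possibly equal, and consider ordered pairs of paths from them, truncated after $j$ $T$ gates.
Let $e_j$ be the expected number of pairs of identical paths.
Let $v_j$ be the expected number of pairs of distinct paths at the same string, and $u_j$ that of pairs at different strings.

A pair at the same string produces on average $\beta$ pairs of its own type and $2(\beta-1)$ pairs at different strings.

A pair at different strings is sent by the next Clifford unitary to a uniform pair $(x,x')$ with the same symplectic product.
With probability $1-O(1/D)$ we have $x\ne\zeta$.
Given such an $x$, the string $x'$ is uniform on an affine hyperplane with at most two points removed, and $\langle x',\zeta\rangle$ is balanced on that hyperplane.
The pair therefore has $9/4+O(1/D)$ continuations on average.
They can meet at one string only if $x'=x+\zeta$, which has probability $O(1/D)$.
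Altogether, $e_{j+1}=\beta e_j$ and
\begin{equation}
\begin{aligned}
    u_{j+1}&\le\big(\tfrac94+O(1/D)\big)u_j+2(\beta-1)(e_j+v_j),\\
    v_{j+1}&\le\beta v_j+O(1/D)\,u_j.
\end{aligned}
\end{equation}
The quantity $F_j=u_j+3(e_j+v_j)$ has $F_0\le3$.
It satisfies $F_{j+1}\le(\frac94+O(1/D))F_j$, because $2(\beta-1)+3\beta\le27/4$.
Hence $u_j=O((9/4)^j)$.
Since $v_0=0$, the second recursion then gives $v_t=O((9/4)^t/D)$.

Now apply the last Clifford unitary.
For a pair at different strings, both paths succeed with probability $O(4^{-n})$, and both succeed with the same label with probability $O(16^{-n})$.
For a pair at the same string, both succeed with probability $O(2^{-n})$.
There are fewer than $4^n$ pairs of equal starts, and fewer than $16^n$ pairs of starts in all.
Therefore
\begin{equation}
\begin{aligned}
    \E N_2&\le O\big((9/4)^t\big)\Big(\frac{4^n}{4^n}+\frac{16^n}{16^n}+\frac{16^n}{2^nD}\Big)\\
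    &\le c\,4^n\lambda_t^2
\end{aligned}
\end{equation}
for an absolute constant $c\ge1$.

Let $t$ be the largest integer with $\lambda_t\le1/(4c)$.
Then $t\le\gamma n$ and $\lambda_t>1/(6c)$.
For large $n$, Eq.~\eqref{eq:N1N2} gives $\E|R(\bmu)|\ge4^n\lambda_t/2$.
Some circuit therefore satisfies the claim with $\alpha_0=1/(12c)$.
\end{proof}

\end{document}
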